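\documentclass[oneside,reqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Gal{Gal}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ini{in}
\DeclareMathOperator\lc{lc}
\DeclareMathOperator\ldt{lt}
\DeclareMathOperator\ord{ord}
\DeclareMathOperator\SL{SL}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\cG{\mathcal G}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
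\newcommand\bbC{\mathbb C}
\newcommand\bbQ{\mathbb Q}
\newcommand\bbZ{\mathbb Z}
\newcommand\al{\alpha}
\newcommand\lm{\lambda}
\newcommand\sg{\sigma}
\newcommand\om{\omega}
\newcommand\De{\Delta}
\newcommand\set[1]{\{#1\}}
\newcommand\lau[1]{(\!(#1)\!)}
\newcommand\andd{\quad\text{and}\quad}

\begin{document}

\title[The Hasse principle for E$_8$]{Multiloop algebras and the Hasse principle for E$_8$ over semi-global fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a number field, a simple Lie algebra of type E$_8$ is determined by its completions. We consider the same question over a semi-global field, that is, the function field of a curve over a complete discretely valued field. We show that the answer is negative. Over the function field of an elliptic curve over $\bbC\lau{t_1}\dots\lau{t_4}$ there are three pairwise nonisomorphic Lie algebras of type E$_8$ that become isomorphic over every completion. We also obtain counterexamples to the Hasse principle for isotropic groups of type E$_8$, for simply connected groups of type E$_7$ and for adjoint groups of type E$_6$. The examples are multiloop algebras glued along a Tate curve, and they are distinguished by a finite group attached to a grading.
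\end{abstract}

\maketitle

A linear algebraic group $G$ over a field $F$ is said to satisfy the \emph{Hasse principle} if every $G$-torsor that has a point over each completion of $F$ has a point over $F$. When $F$ is a number field, every semisimple simply connected group has this property. This is the theorem of Kneser, Harder and Chernousov, and type E$_8$ was the last case to be settled \cite{Ch}. A group of type E$_8$ is the automorphism group of its Lie algebra, so in that case the principle says that the Lie algebra is determined by its completions.

A \emph{semi-global field} is the function field of a curve over a complete discretely valued field $K$. Harbater, Hartmann and Krashen used patching to prove local-global principles over such fields for connected groups that are rational as varieties (see \cite{HHK2}). Colliot-Th\'el\`ene, Parimala and Suresh conjectured that, if $K$ is $p$-adic, every semisimple simply connected group satisfies the Hasse principle with respect to discrete valuations \cite{CPS1}. This has been proved for many classical groups (see for example \cite{Hu,Pr,PPS}). For general $K$ there is a local-global principle for twisted flag varieties of all types, under restrictions on the residue characteristic \cite{GPa}; see also \cite{BS} for recent work on the geometry behind such results.

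For torsors and general $K$, some restriction on the group is needed. Counterexamples with $G$ a torus were found in \cite{CPS2}. The first simply connected counterexamples are due to Colliot-Th\'el\`ene, Harbater, Hartmann, Krashen, Parimala and Suresh \cite{CHHKPS}, and this is the work closest to ours. They relate the obstruction for a constant group to loops in the reduction graph and to $R$-equivalence over the residue field. They then use division algebras with nontrivial reduced Whitehead group, which yield groups of type A. To our knowledge the question has remained open for type E$_8$ and for the simply connected groups of type E$_7$.

Our main theorem, Theorem \ref{thm:main}, answers it in the negative for both types. Let $k$ be algebraically closed of characteristic $0$ and let $K=k\lau{t_1}\dots\lau{t_m}$. We show that the Hasse principle fails over the function field $F$ of an elliptic curve over $K$ for a group of type E$_8$ as soon as $m\ge4$, and for a simply connected group of type E$_7$ as soon as $m\ge 6$. Here we allow the completions of $F$ at \emph{all} nontrivial absolute values. For $m\ge6$ the group of type E$_8$ can also be chosen isotropic (Corollary \ref{cor:isotropic}).

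The input for our construction is a finite abelian group $A$ of automorphisms of a simple Lie algebra $\fs$ with no nonzero fixed points. A sequence of generators of $A$ defines a multiloop algebra, as in \cite{ABFP}. We use all but one of the loop variables to form the field $K$, and the remaining one as the coordinate on a Tate curve. Each element $c$ of the centralizer of $A$ gives a way of closing up the algebra around the period of the curve, and hence an $F$-form $\cL_c$ of $\fs$. We attach to $A$ a finite quotient $\pi(A)$ of its centralizer, and we prove in Theorem \ref{thm:iso} that $\cL_c$ determines the conjugacy class of $c$ in $\pi(A)$. It then suffices to find $A$ with $\pi(A)\ne 1$.

Several of the ideas involved are due to others. Twisting around a loop in the reduction graph is the mechanism of \cite{CHHKPS}, although our groups are not constant and we do not use patching. The study of torsors by means of finite abelian subgroups and Laurent series goes back to \cite{RY,ChS} and is developed in \cite{GPi,ORS}. The group $\pi(A)$ is modeled on the valuation theoretic calculation of reduced Whitehead groups by Platonov and Draxl (see \cite[Chap.~11]{TW}). The gradings that we use are known \cite{He,EK}, but we prove the few facts about them that we need.

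We point out what is not settled here. Our examples say nothing about the conjecture of \cite{CPS1}, in which $K$ is $p$-adic. We do not prove that the bounds on $m$ are optimal, and we do not treat type F$_4$ or the simply connected groups of type E$_6$.

The paper is arranged as follows. In section \ref{sec:gradings} we define $\pi(A)$ and show that it is nontrivial in three examples. Section \ref{sec:tate} collects what we need about meromorphic functions and the Tate curve. In section \ref{sec:forms} we construct the algebras $\cL_c$ and prove the isomorphism theorem. The counterexamples are deduced in section \ref{sec:hasse}.

\medskip\noindent
\textbf{Assumptions and notation:}
\emph{The field $k$ is algebraically closed of characteristic $0$, and $\fs$ is a finite dimensional simple Lie algebra over $k$.} Unadorned tensor products are over $k$. We regard $\Aut(\fs)$ as an algebraic group with Lie algebra $\fs$. If $B$ is a subgroup of $\Aut(\fs)$, then $\fs^B$ is its fixed point algebra, $C(B)$ is its centralizer in $\Aut(\fs)$, and $C(B)^0$ is the identity component of $C(B)$. Thus $C(B)^0$ has Lie algebra $\fs^B$. If $M$ is a field containing $k$, we view $g\in\Aut(\fs)(M)$ as a matrix relative to a $k$-basis of $\fs$, and $k$-automorphisms of $M$ act on $g$ entry by entry. A \emph{completion} of a field is its completion at a nontrivial absolute value.

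\section{Gradings without fixed points}
\label{sec:gradings}

\subsection{Definitions and basic properties}

Let $A$ be a finite abelian subgroup of $\Aut(\fs)$. Then $\fs=\bigoplus_\chi\fs^\chi$ is graded by the character group of $A$, where $\fs^\chi$ is the $\chi$-eigenspace.

\begin{definition}
We say that $A$ is \emph{anisotropic} if $\fs^A=0$. In that case $C(A)$ is finite. We let $N(A)$ be the subgroup of $C(A)$ generated by the groups
\[
C(A)\cap C(B)^0,
\]
where $B$ runs over the subgroups of $A$ such that $A/B$ is cyclic. Each of these groups is normal in $C(A)$, since $C(A)\subseteq C(B)$. We set
\[
\pi(A)=C(A)/N(A),
\]
and we write $[c]$ for the image in $\pi(A)$ of $c\in C(A)$.
\end{definition}

The following fact is well known.

\begin{lemma}
\label{lem:nonnil}
Suppose that $A$ is anisotropic and $0\ne x\in\fs^\chi$. Then $\ad x$ is not nilpotent.
\end{lemma}

\begin{proof}
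Otherwise $x=[x,[x,y]]$ for some $y\in\fs$, by the Jacobson--Morozov theorem. Taking homogeneous components, we may assume that $y\in\fs^{\chi^{-1}}$. But then $[x,y]\in\fs^A=0$, so $x=0$.
\end{proof}

\subsection{A criterion for nontriviality}
\label{subsec:criterion}

\emph{For the rest of this section suppose that $\fs$ has type} E$_\ell$, \emph{where $\ell=6,7$ or $8$.} Let $\ft$ be a Cartan subalgebra, $\Phi$ the root system and $Q$ the root lattice, with the form normalized so that $(\al,\al)=2$ for $\al\in\Phi$. Let $T=\Hom(Q,k^\times)$ be the maximal torus of $\Aut(\fs)$ with Lie algebra $\ft$.

\begin{proposition}
\label{prop:criterion}
Let $p=2$ or $3$. Suppose that $\theta\in\Aut(\fs)$ has order $p$, stabilizes $\ft$ and fixes no nonzero element of $\ft$. Let $\om$ be the isometry of $Q$ induced by $\theta$. Suppose that $S$ is a subgroup of $T$ that is centralized by $\theta$ and satisfies:
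\begin{itemize}
\item[(S1)] No root is trivial on $S$.
\item[(S2)] Roots with the same restriction to $S$ lie in the same $\om$-orbit.
\end{itemize}
Then $A=S\times\langle\theta\rangle$ is an anisotropic elementary abelian $p$-group, and $[\theta]$ has order $p$ in $\pi(A)$.
\end{proposition}

\begin{proof}
We have $1+\om+\dots+\om^{p-1}=0$, so $S$ has exponent dividing $p$. By (S1) we have $\fs^S=\ft$, and hence $\fs^A=0$. Roots in the same $\om$-orbit agree on $S$. So, by (S2), the eigenspaces of $S$ other than $\ft$ are the spaces $\fs_O=\bigoplus_{\al\in O}\fs_\al$, where $O$ is an $\om$-orbit in $\Phi$.

We claim that each $c\in C(A)$ acts on $\ft$ as a power of $\theta$. Indeed, $c$ stabilizes $\ft$ and each $\fs_O$. So it induces an isometry $\gamma$ of $V=Q\otimes_\bbZ\bbQ$ that commutes with $\om$ and maps each root into its $\om$-orbit. Thus $\Phi$ is contained in the union of the $\om$-stable subspaces
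\[
V_i=\ker(\gamma-\om^i),\qquad i\in\bbZ/p\bbZ.
\]
If $j\ne i$, then $\gamma\om^{-i}-1$ acts on $V_j$ as $\om^{j-i}-1$, which is bijective. Hence $V_j$ lies in the image of $\gamma\om^{-i}-1$, and this image is $V_i^\perp$. Since $\Phi$ is irreducible, it lies in a single $V_i$. So $\gamma=\om^i$, as claimed. Setting $\nu(c)=i$, we obtain a homomorphism
\[
\nu:C(A)\to\bbZ/p\bbZ\quad\text{with}\quad\nu(\theta)=1.
\]
Note that $\nu(c)=0$ whenever $c$ fixes a nonzero element of $\ft$.

It remains to show that $\nu$ vanishes on $N(A)$. Let $B$ be a subgroup of $A$ with $A/B$ cyclic, say $B=\ker\chi$. It is enough to find a nonzero element of $\ft$ that commutes with $\fs^B$, since such an element is fixed by the connected group $C(B)^0$.

If $\chi$ is trivial on $S$, then $\fs^B\subseteq\fs^S=\ft$, and any nonzero element of $\ft$ will do. Suppose that $\chi$ is not trivial on $S$. Since $p\le 3$ and $\fs^A=0$, we have $\fs^B=\fs^\chi+\fs^{\chi^{-1}}$. So $\fs^B\subseteq\fs_O+\fs_{-O}$ for some orbit $O$. As $O$ has at most $3<\ell$ elements, some nonzero $h\in\ft$ is annihilated by all roots in $O$. This $h$ commutes with $\fs^B$.
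\end{proof}

\subsection{Examples}
\label{subsec:examples}

In each of the following examples we specify $\theta$ and $S$ as in Proposition \ref{prop:criterion}. We also specify a connected group $H$ with Lie algebra $\fs$, and an element $\tilde\theta\in H(k)$ of finite order that is fixed by $A$ and satisfies $\Ad(\tilde\theta)=\theta$.

\begin{example}
\label{ex:three}
Let $\ell=6$ or $8$, let $p=3$, and let $H$ be the adjoint group. The root system $\Phi$ has a closed subsystem that is the orthogonal sum of $\ell/2$ copies of A$_2$. This gives a homomorphism $\SL_3^{\ell/2}\to H$ that maps the diagonal torus onto $T$. Let $\theta=\tilde\theta$ be the image of $(P,\dots,P)$, where $P$ is the permutation matrix of a $3$-cycle. Then $\theta$ has order $3$, stabilizes $\ft$, and fixes no nonzero element of $\ft$. Let
\[
S=\Hom(Q/(1-\om)Q,\,k^\times)
\]
be the centralizer of $\theta$ in $T$. Its order is $\det(1-\om)=3^{\ell/2}$.

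Since $1+\om+\om^2=0$, we have $(x-\om x,x-\om x)=3(x,x)$ for $x\in Q$. So $(y,y)\in6\bbZ$ for all $y\in(1-\om)Q$, which gives (S1). It also shows that if $\al$ and $\beta$ are distinct roots that agree on $S$, then $6$ divides $4-2(\al,\beta)$, and so $(\al,\beta)=-1$. If moreover $\beta$ is not in the orbit of $\al$, then this applies to $\al$, $\om\al$ and $\om^2\al$ alike, and we get
\[
0=(\al+\om\al+\om^2\al,\beta)=-3.
\]
This contradiction proves (S2). Thus $A\simeq(\bbZ/3\bbZ)^4$ in type E$_6$, and $A\simeq(\bbZ/3\bbZ)^5$ in type E$_8$.
\end{example}

\begin{example}
\label{ex:two}
Let $\ell=7$, let $p=2$, and let $H$ be the simply connected group, with maximal torus $\tilde T$ lying over $T$. Let $\theta$ be a Chevalley involution acting as $-1$ on $\ft$. Since $\Aut(\fs)$ is connected, we have $\theta=\Ad(\tilde\theta)$ for some $\tilde\theta\in H(k)$. The centre of $H$ has order $2$, so $\tilde\theta^4=1$. Let $\tilde S$ be the group of elements of order at most $2$ in $\tilde T$, and let $S=\Ad(\tilde S)$, a group of order $2^6$. As $\tilde\theta$ acts on $\tilde T$ by inversion, the group $\tilde A=\langle\tilde S,\tilde\theta\rangle$ is abelian. In particular $A$ fixes $\tilde\theta$.

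An element $y\in Q$ is trivial on $S$ if and only if $(y,Q)\subseteq2\bbZ$. Every root has inner product $-1$ with some root, so (S1) holds. Suppose that the roots $\al$ and $\beta$ agree on $S$ and that $\beta\ne\pm\al$. Then $(\al,\beta)$ is even and hence zero. So $\frac12(\al-\beta)$ is an element of the weight lattice with squared length $1$. This is impossible, since squared lengths in the weight lattice of E$_7$ lie in $2\bbZ$ or in $\frac32+2\bbZ$. So (S2) holds. Here $A\simeq(\bbZ/2\bbZ)^7$.
\end{example}

\section{Meromorphic functions and the Tate curve}
\label{sec:tate}

\emph{From now on $m$ and $e$ are positive integers, $n=m+1$, and $\zeta\in k$ is a primitive $e^\text{th}$ root of unity.}

\subsection{Leading terms}

\begin{notation}
Let
\[
K'=k\lau{s_1}\dots\lau{s_m}\andd K=k\lau{t_1}\dots\lau{t_m},\quad\text{where } t_i=s_i^e.
\]
Both fields are complete for the $s_m$-adic valuation, which we denote by $\ord$. We order $\bbQ^m$ lexicographically, the last coordinate being the most significant. The usual valuation $v:{K'}^\times\to\bbZ^m$ then has last coordinate $\ord$. Each $a\in{K'}^\times$ has a leading term $\lc(a)s^{v(a)}$ with $\lc(a)\in k^\times$.

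Let $\cO$ be the ring of everywhere convergent Laurent series over $K'$. It consists of the series
\begin{equation}
\label{eq:series}
f=\sum_{j\in\bbZ}a_jw^j,\qquad a_j\in K',\quad \ord(a_j)/|j|\to\infty\ \text{ as } |j|\to\infty.
\end{equation}
This is an integral domain, and we let $M$ be its field of fractions. For $\lm=(\lm_1,\dots,\lm_n)\in\bbZ^n$ we have the \emph{monomial}
\[
z^\lm=s_1^{\lm_1}\cdots s_m^{\lm_m}w^{\lm_n}.
\]

For $1\le i\le n$, let $\delta_i$ be the automorphism of $M$ that multiplies the $i^\text{th}$ of the variables $s_1,\dots,s_m,w$ by $\zeta$ and leaves the others alone. These generate a group $\De\simeq(\bbZ/e\bbZ)^n$. Finally, let $\tau$ be the $K'$-automorphism of $M$ given by the substitution $w\mapsto t_mw$. It commutes with $\De$, since $\De$ fixes $t_m$.
\end{notation}

\begin{definition}
Let $r\in\bbQ^m$, and let $f\ne0$ be as in \eqref{eq:series}. The minimum
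\[
v_r(f)=\min_j\,\bigl(v(a_j)+jr\bigr)
\]
is attained on a finite nonempty set $J_r(f)$ of indices. We put
\[
\ini_r(f)=\sum_{j\in J_r(f)}\lc(a_j)s^{v(a_j)}w^j.
\]
Let $\ldt_r^+(f)$ be the term of this sum with the smallest $j$, and let $\ldt_r^-(f)$ be the term with the largest $j$. Set
\[
v_r^\pm(f)=\bigl(v_r(f),\ \min_{j\in J_r(f)}(\pm j)\bigr)\in\bbQ^m\times\bbZ,
\]
where $\bbQ^m\times\bbZ$ is ordered lexicographically with $\bbQ^m$ the more significant factor.
\end{definition}

\begin{remark}
\label{rem:valuations}
By the argument of Gauss's lemma, the maps $\ini_r$ and $\ldt_r^\pm$ are multiplicative, and $v_r$ and $v_r^\pm$ extend to valuations of $M$. The following properties are immediate from the definitions.

(i) Distinct monomials have distinct values under $v_r^\pm$, every value is that of a monomial, and the residue field of $v_r^\pm$ is $k$. Suppose that $f,f'\in\cO$ are nonzero and $v_r^\pm(f/f')\ge0$. If $\ldt_r^\pm(f)$ and $\ldt_r^\pm(f')$ involve the same monomial, then the residue of $f/f'$ is their quotient. Otherwise the residue is $0$.

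(ii) Let $b$ be the least positive integer with $br\in\bbZ^m$. The monomials of value $0$ under $v_r$ are the powers of $y=s^{-br}w^b$, and the residue field of $v_r$ is the rational function field $k(y)$. The valuations $v_r^+$ and $v_r^-$ are the composites of $v_r$ with the places $y=0$ and $y=\infty$ of $k(y)$ respectively.

(iii) The group $\De$ multiplies each monomial by a root of unity, so it preserves $v_r$ and $v_r^\pm$. It acts trivially on the residue field of $v_r^\pm$. It acts on $y$ through a character, so the subgroup $\De_r$ of $\De$ that acts trivially on $k(y)$ has $\De/\De_r$ cyclic.

(iv) We have $v_r^\pm\circ\tau=v^\pm_{r+v(t_m)}$.
\end{remark}

The next lemma says that a Newton polygon has only finitely many vertices in a bounded range of slopes.

\begin{lemma}
\label{lem:chain}
Let $X$ be a finite set of nonzero elements of $\cO$, and let $r<r'$ in $\bbQ^m$. Then there exist $r=r_0<r_1<\dots<r_N=r'$ in $\bbQ^m$ such that
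\[
\ldt^+_{r_i}(f)=\ldt^-_{r_{i+1}}(f)\quad\text{for } f\in X \text{ and } 0\le i<N.
\]
\end{lemma}

\begin{proof}
The last coordinate is bounded on the interval $[r,r']$. So, by \eqref{eq:series}, for each $f\in X$ the union $J(f)$ of the sets $J_u(f)$, $u\in[r,r']$, is finite. For distinct $j,j'\in J(f)$, the function
\[
u\mapsto\bigl(v(a_{j'})+j'u\bigr)-\bigl(v(a_j)+ju\bigr)
\]
is strictly monotone on $\bbQ^m$ and has exactly one zero. Let $r_0<\dots<r_N$ consist of $r$, $r'$ and all such zeros in $[r,r']$, for all $f\in X$.

Fix $f$ and $i$. None of the above functions vanishes or changes sign on the open interval $(r_i,r_{i+1})$. So there is an index $j$ with $J_u(f)=\set{j}$ throughout this interval, and $j$ lies in both $J_{r_i}(f)$ and $J_{r_{i+1}}(f)$. If $j'\ne j$ also lies in $J_{r_i}(f)$, then the displayed function is zero at $r_i$ and positive to the right of $r_i$, so $j'>j$. Thus $j$ is the smallest element of $J_{r_i}(f)$. Similarly it is the largest element of $J_{r_{i+1}}(f)$.
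\end{proof}

\subsection{The Tate curve}

We use the following results of Tate \cite{Ro,Ta}. Let $L_0$ be a field that is complete for a nontrivial nonarchimedean absolute value, and let $q\in L_0$ with $0<|q|<1$. A meromorphic function over $L_0$ is a quotient of everywhere convergent Laurent series over $L_0$.
\begin{itemize}
\item[(T1)] The meromorphic functions over $L_0$ with multiplicative period $q$ form the function field of an elliptic curve $E_q$ over $L_0$.
\item[(T2)] For each complete extension $L$ of $L_0$, evaluation of functions identifies the group $E_q(L)$ with $L^\times/q^\bbZ$.
\end{itemize}
In particular, for $d\ge1$ the inclusion $L_0(E_q)\subseteq L_0(E_{q^d})$ defines an isogeny $E_{q^d}\to E_q$ that is surjective on $L$-points for every such $L$.

\begin{notation}
The fixed field $M^\De$ is the field of meromorphic functions over $K$ in the variable $w^e$, and $\tau$ multiplies this variable by
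\[
q=t_m^e.
\]
For $d\ge1$ we put
\[
F=M^{\De\times\langle\tau\rangle}=K(E_q),\qquad F_d=M^{\De\times\langle\tau^d\rangle}=K(E_{q^d}),\qquad F'_d=M^{\langle\tau^d\rangle}.
\]
Thus $F$ is a semi-global field. We also put $\tilde F=\bar K(E_q)$, where $\bar K$ is an algebraic closure of $K$.
\end{notation}

\begin{lemma}
\label{lem:galois}
$F'_d/F$ is a Galois extension with group $\De\times\langle\tau\rangle/\langle\tau^d\rangle$.
\end{lemma}

\begin{proof}
This finite group acts on $F'_d$ with fixed field $F$, so we need only check that the action is faithful. An element that fixes $K'$ pointwise has the form $\delta_n^a\tau^b$. Now $F'_d$ is the function field of the Tate curve over $K'$ with parameter $t_m^d$, and $\delta_n^a\tau^b$ acts as translation by the point $\zeta^at_m^b$. By (T2), this point is zero only if $e\mid a$ and $d\mid b$.
\end{proof}

\begin{proposition}
\label{prop:local}
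Let $\hat F$ be a completion of $F$ and let $d\ge1$. Then at least one of $F_d$ and $\tilde F$ has an $F$-embedding into $\hat F$.
\end{proposition}

\begin{proof}
If the absolute value is archimedean, then $\hat F\simeq\bbC$ because $\sqrt{-1}\in F$, and both fields embed. Otherwise there are three cases, according to the restriction of the absolute value to $K$.

Suppose first that the restriction is equivalent to the $t_m$-adic absolute value. Then $\hat F$ is a complete extension of $K$. The inclusion $F\subseteq\hat F$ is a point of $E_q(\hat F)$, and by (T2) it lifts to a point of $E_{q^d}(\hat F)$. Such a lift is an $F$-embedding of $F_d$ into $\hat F$.

Suppose next that the restriction is trivial. Then $\hat F$ is the completion of $F$ at a closed point of $E_q$. The residue field $L$ of this point is finite over $K$ and hence complete, so the point lifts to $E_{q^d}(L)$. Since the isogeny is \'etale, Hensel's lemma gives an $F$-embedding of $F_d$ into $\hat F$.

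In the remaining case the restriction is nontrivial and inequivalent to the $t_m$-adic absolute value. Let $K_1$ be the algebraic closure of $K$ in $\hat F$. Then $K_1$ is henselian for the given absolute value. Being algebraic over $K$, it is also henselian for the extension of the $t_m$-adic one. By a theorem of F.~K.~Schmidt, a field with two independent nontrivial henselian valuations is separably closed \cite[Thm.~4.4.1]{EP}. So $K_1\simeq\bar K$, and the field $\tilde F=F\otimes_K\bar K$ embeds into $\hat F$.
\end{proof}

\section{Multiloop algebras on the Tate curve}
\label{sec:forms}

\emph{Throughout this section $A$ is an anisotropic finite abelian subgroup of $\Aut(\fs)$, generated by $\sg_1,\dots,\sg_n$, where $\sg_i^e=1$ for all $i$.} Let $\sg:\De\to A$ be the surjective homomorphism with $\sg(\delta_i)=\sg_i$.

\subsection{The construction}

\begin{construction}
\label{con:forms}
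Let
\[
\cL=\set{x\in\fs\otimes M\mid(1\otimes\delta_i)x=(\sg_i\otimes1)x\ \text{ for } 1\le i\le n}.
\]
For $\lm\in\bbZ^n$, write $\fs^\lm$ for the subspace of $\fs$ on which each $\sg_i$ acts as $\zeta^{\lm_i}$. Then $\cL$ is the $M^\De$-span of the multiloop algebra $\bigoplus_\lm\fs^\lm\otimes z^\lm$.

If $c\in C(A)$, then $c\otimes\tau$ stabilizes $\cL$, and we define
\[
\cL_c=\set{x\in\cL\mid(c\otimes\tau)x=x}.
\]
Choose $d\ge1$ with $c^d=1$. Then $\cL_c\subseteq\fs\otimes F'_d$. By Lemma \ref{lem:galois}, $\cL_c$ is the twist of $\fs\otimes F$ by the homomorphism
\begin{equation}
\label{eq:cocycle}
a_c:\Gal(F'_d/F)\to\Aut(\fs),\qquad a_c(\delta\tau^j)=\sg(\delta)^{-1}c^j.
\end{equation}
So $\cL_c$ is a Lie algebra over $F$ with $\cL_c\otimes_FF'_d=\fs\otimes F'_d$.
\end{construction}

\subsection{Automorphisms and their residues}

Let
\[
\cG=\set{g\in\Aut(\fs)(M)\mid\delta(g)=\sg(\delta)\,g\,\sg(\delta)^{-1}\ \text{ for } \delta\in\De}.
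\]
This group stabilizes $\cL$, it contains $C(A)$, and it is stable under $\tau$.

The following lemma is a form of the Bruhat--Tits--Rousseau theorem that anisotropic groups are bounded. In our setting it has a short direct proof.

\begin{lemma}
\label{lem:bounded}
Let $u$ be one of the valuations $v_r^\pm$.
\begin{itemize}
\item[(i)] $\cL$ has no nonzero ad-nilpotent elements.
\item[(ii)] The entries of each $g\in\cG$ lie in the valuation ring of $u$.
\item[(iii)] Taking residues of entries defines a homomorphism $g\mapsto g_r^\pm$ of $\cG$ into $C(A)$ that is the identity on $C(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0\ne x\in\fs\otimes M$, let $u(x)$ be the least value of a coordinate of $x$ relative to a $k$-basis of $\fs$. Suppose that $0\ne x\in\cL$. By Remark \ref{rem:valuations}(i) we have $u(x)=u(z^\lm)$ for some $\lm$, and $z^{-\lm}x$ has a nonzero residue $\bar x\in\fs$. Now
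\[
(1\otimes\delta_i)(z^{-\lm}x)=\zeta^{-\lm_i}(\sg_i\otimes1)(z^{-\lm}x),
\]
and $\delta_i$ acts trivially on the residue field. Hence $\bar x\in\fs^\lm$, and $\ad\bar x$ is not nilpotent by Lemma \ref{lem:nonnil}. This proves (i).

Let $D=\dim\fs$, and let $X^D+\sum_{i=1}^Dp_i(x)X^{D-i}$ be the characteristic polynomial of $\ad x$ on $\fs\otimes M$. Since $p_i$ is a homogeneous polynomial of degree $i$ with coefficients in $k$, we have $u(p_i(x))\ge i\,u(x)$. Equality holds for some $i$, because $\ad\bar x$ is not nilpotent. Therefore
\[
u(x)=\min_i\tfrac1i\,u(p_i(x))\quad\text{for } 0\ne x\in\cL.
\]
The right hand side is invariant under $\Aut(\fs)(M)$. So $u(gx)=u(x)$ for $g\in\cG$ and $0\ne x\in\cL$. Applying this to $x=x_0\otimes z^\lm$, where $0\ne x_0\in\fs^\lm$, we get $u(g(x_0\otimes1))=0$. As such elements $x_0$ span $\fs$, we have (ii).

By (ii) applied to $g$ and $g^{-1}$, the residue of $g$ is an automorphism of $\fs$. Taking residues in the equation $\delta_i(g)=\sg_ig\sg_i^{-1}$ shows that this automorphism commutes with each $\sg_i$. This gives (iii).
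\end{proof}

The residue $g_r^\pm$ depends in general on $r$ and on the sign. The main point of the paper is that its image in $\pi(A)$ does not.

\begin{proposition}
\label{prop:residue}
For $g\in\cG$, the element
\[
\rho(g)=[g_r^\pm]\in\pi(A)
\]
is independent of $r\in\bbQ^m$ and of the sign. The map $\rho:\cG\to\pi(A)$ is a homomorphism, and
\[
\rho(\tau(g))=\rho(g)\andd\rho(c)=[c]\qquad\text{for } g\in\cG,\ c\in C(A).
\]
\end{proposition}

\begin{proof}
We first show that
\begin{equation}
\label{eq:edge}
[g_r^+]=[g_r^-]\quad\text{for all } r\in\bbQ^m.
\end{equation}
The valuation ring of $v_r$ contains that of $v_r^\pm$. So, by Lemma \ref{lem:bounded}(ii) and Remark \ref{rem:valuations}(ii), $g$ has a residue $\bar g\in\Aut(\fs)(k(y))$ at $v_r$. Moreover $\bar g$ and $\bar g^{-1}$ are regular at $y=0$ and at $y=\infty$, with
\[
\bar g(0)=g_r^+\andd\bar g(\infty)=g_r^-.
\]
Let $B=\sg(\De_r)$, with $\De_r$ as in Remark \ref{rem:valuations}(iii). Then $A/B$ is cyclic. Since $\De_r$ acts trivially on $k(y)$, the equations defining $\cG$ show that $\bar g$ commutes with $B$. Thus $\bar g$ is a morphism into $C(B)$ from an open subset of the projective line that contains $0$ and $\infty$. This open subset is connected, so $g_r^+$ and $g_r^-$ lie in the same component of $C(B)$. Hence
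\[
(g_r^-)^{-1}g_r^+\in C(A)\cap C(B)^0\subseteq N(A),
\]
which proves \eqref{eq:edge}.

Next let $r<r'$. Write the nonzero entries of $g$ as quotients of elements of $\cO$, and apply Lemma \ref{lem:chain} to the set of all numerators and denominators. The entries of $g$ are integral for both $v_{r_i}^+$ and $v_{r_{i+1}}^-$, and the numerators and denominators have the same leading terms for these two valuations. So, by Remark \ref{rem:valuations}(i),
\[
g_{r_i}^+=g_{r_{i+1}}^-\quad\text{for } 0\le i<N.
\]
Together with \eqref{eq:edge}, this shows that $[g_r^\pm]=[g_{r'}^\pm]$. So $\rho$ is well defined.

By Remark \ref{rem:valuations}(iv) we have $\tau(g)_r^+=g^+_{r+v(t_m)}$, and therefore $\rho(\tau(g))=\rho(g)$. The other statements follow from Lemma \ref{lem:bounded}(iii).
\end{proof}

\subsection{The isomorphism theorem}

\begin{theorem}
\label{thm:iso}
Let $c,c'\in C(A)$. If $\cL_c$ and $\cL_{c'}$ are isomorphic as Lie algebras over $F$, then $[c]$ and $[c']$ are conjugate in $\pi(A)$.
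\end{theorem}

\begin{proof}
By Construction \ref{con:forms}, both $\cL_c\otimes_FM$ and $\cL_{c'}\otimes_FM$ are identified with $\fs\otimes M$. So an isomorphism of $\cL_c$ onto $\cL_{c'}$ extends to an element $g\in\Aut(\fs)(M)$.

For $\delta\in\De$, the semilinear map $\sg(\delta)^{-1}\otimes\delta$ fixes $\cL_c$ and $\cL_{c'}$ pointwise. Hence it commutes with $g$, which means that $g\in\cG$. Similarly, the $\tau$-semilinear maps $g\circ(c\otimes\tau)$ and $(c'\otimes\tau)\circ g$ agree on $\cL_c$, so they are equal. That is,
\[
g\,c=c'\,\tau(g).
\]
Applying $\rho$ and using Proposition \ref{prop:residue}, we obtain $\rho(g)[c]=[c']\rho(g)$.
\end{proof}

\section{Counterexamples to the Hasse principle}
\label{sec:hasse}

\subsection{The main theorem}

The field $\tilde F$ is the function field of a curve over an algebraically closed field of characteristic $0$. So, by the theorems of Tsen and Steinberg,
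\begin{equation}
\label{eq:steinberg}
H^1(\tilde F,G)=1\quad\text{for every connected linear group $G$ over $\tilde F$}
\end{equation}
(see \cite[\S II.3.3 and \S III.2.3]{Se}).

\begin{theorem}
\label{thm:main}
Let $k$ be an algebraically closed field of characteristic $0$ and let $K=k\lau{t_1}\dots\lau{t_m}$. Suppose that $H$, $m$ and $p$ are as in one of the following cases:
\begin{itemize}
\item[(a)] $H$ is the simple $k$-group of type \emph{E}$_8$, $m\ge4$ and $p=3$.
\item[(b)] $H$ is the simply connected $k$-group of type \emph{E}$_7$, $m\ge6$ and $p=2$.
\item[(c)] $H$ is the adjoint $k$-group of type \emph{E}$_6$, $m\ge3$ and $p=3$.
\end{itemize}
Let $F$ be the function field of the Tate curve over $K$ with parameter $t_m^p$. Then there is an $F$-form $G$ of $H$ such that $H^1(F,G)$ contains $p$ distinct classes that become trivial over every completion of $F$. The twists of the Lie algebra of $G$ by these classes are pairwise nonisomorphic over $F$.
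\end{theorem}

\begin{proof}
Let $A$, $\theta$ and $\tilde\theta$ be as in Example \ref{ex:three} in cases (a) and (c), and as in Example \ref{ex:two} in case (b). Then $A$ is an anisotropic elementary abelian $p$-group of rank at most $n=m+1$. So we may take $e=p$ and choose generators $\sg_1,\dots,\sg_n$ of $A$ as in section \ref{sec:forms}. Let $d$ be the order of $\tilde\theta$.

Since $H$ is adjoint or simply connected, we have $\Aut(H)=\Aut(\fs)$. Let $G$ be the twist of $H$ by the homomorphism $a_1$ of \eqref{eq:cocycle}. Its Lie algebra is $\cL_1$. As $\tilde\theta\in H(k)$ is fixed by $A$, we have $\tilde\theta\in G(F)$. So for $0\le i<p$ the homomorphism
\[
\Gal(F'_d/F)\to G(F),\qquad\delta\tau^j\mapsto\tilde\theta^{\,ij},
\]
is a cocycle. Let $\xi_i\in H^1(F,G)$ be its class.

This cocycle is trivial on $\De=\Gal(F'_d/F_d)$, so $\xi_i$ becomes trivial over $F_d$. By \eqref{eq:steinberg}, it also becomes trivial over $\tilde F$. Hence, by Proposition \ref{prop:local}, it becomes trivial over every completion of $F$.

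On the other hand, the twist of $\cL_1$ by $\xi_i$ is $\cL_{\theta^i}$. The homomorphism $\nu$ in the proof of Proposition \ref{prop:criterion} factors through $\pi(A)$ and maps $[\theta^i]$ to $i\in\bbZ/p\bbZ$. So the elements $[\theta^i]$, $0\le i<p$, are pairwise nonconjugate. By Theorem \ref{thm:iso}, the algebras $\cL_{\theta^i}$ are pairwise nonisomorphic, and in particular the classes $\xi_i$ are distinct.
\end{proof}

\begin{corollary}
Let $F$ be the function field of the Tate curve with parameter $t_4^3$ over $\bbC\lau{t_1}\lau{t_2}\lau{t_3}\lau{t_4}$. There are three simple Lie algebras of type \emph{E}$_8$ over $F$ that are pairwise nonisomorphic but become isomorphic over every completion of $F$.
\end{corollary}

\begin{remark}
For $i\ge2$ and $N\ge1$, an element of $H^i(F,\mu_N^{\otimes(i-1)})$ that vanishes over the completions of $F$ at all discrete valuations is zero \cite{HHK1}. So the classes $\xi_i$ have trivial Rost invariant in cases (a) and (b). Indeed no invariant with values in these groups distinguishes them from one another.
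\end{remark}

\subsection{Isotropic examples}

The groups in Theorem \ref{thm:main} are anisotropic, by Lemma \ref{lem:bounded}(i). However, case (b) leads to isotropic examples in type E$_8$.

\begin{corollary}
\label{cor:isotropic}
Let $m\ge6$, and let $F$ be the function field of the Tate curve over $K$ with parameter $t_m^4$. There are two groups of type \emph{E}$_8$ over $F$, each of $F$-rank $1$, that are not isomorphic but become isomorphic over every completion of $F$.
\end{corollary}

\begin{proof}
We use the notation of Example \ref{ex:two} and take $e=d=4$. Choose generators $\sg_1,\dots,\sg_n$ of $A$ and preimages $\tilde\sg_i\in\tilde A$. Since $\tilde A$ is abelian of exponent dividing $4$, for $j=0,1$ there is a homomorphism
\[
\eta_j:\Gal(F'_4/F)\to H(k),\qquad\delta_i\mapsto\tilde\sg_i^{-1},\quad\tau\mapsto\tilde\theta^{\,j}.
\]
The classes of $\eta_0$ and $\eta_1$ in $H^1(F,H)$ become equal over $F_4$, and also over $\tilde F$ by \eqref{eq:steinberg}. By Proposition \ref{prop:local}, they become equal over every completion of $F$.

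Let $H_j$ be the inner twist of $H$ by $\eta_j$. Its Lie algebra is $\cL_{\theta^j}$. So $H_0$ and $H_1$ are anisotropic by Lemma \ref{lem:bounded}(i), and they are not isomorphic by Proposition \ref{prop:criterion} and Theorem \ref{thm:iso}.

Now $H$ is the derived group of a Levi subgroup of a maximal parabolic subgroup in the split group of type E$_8$. Let $G_j$ be the twist of that split group by $\eta_j$. Then $G_0$ and $G_1$ are isomorphic over every completion of $F$. Also $G_j$ has $F$-rank $1$, and its semisimple anisotropic kernel is $H_j$. Isomorphic groups have isomorphic anisotropic kernels, so $G_0\not\simeq G_1$.
\end{proof}

\end{document}
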